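\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue,hypertexnames=false]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Gami}{\Gamma^\infty}
\newcommand{\elli}{\ell^\infty}
\newcommand{\triqui}{\vartriangleleft}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
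\newcommand{\Kinf}{K^{\mathrm{inf}}}
\newcommand{\Knil}{K^{\mathrm{nil}}}
\newcommand{\Ktop}{K^{\mathrm{top}}}

\title{Homotopy invariance through two permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abadie and Corti\~nas that a
split-exact, $M_2$-stable functor becomes homotopy invariant after the small
stabilization $\fA\mapsto I_{S(\fA)}$, for $S=c_0$ or $\ell^p$. The proof uses
one split extension and two permutations, of orders $2$ and $3$, of the set of
oriented dyadic intervals. It needs no quasi-homomorphisms, crossed products or
iterated stabilizations. We also derive the consequences for $K$-theory: the
groups $KH_*(I_{S(\fA)})$ are homotopy invariant, are related to algebraic
$K$-theory and cyclic homology by a long exact sequence, and in nonnegative
degrees contain $\Ktop_*(\fA)$ as a direct summand when $\fA$ is a local Banach
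algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fA$ be a bornological algebra and let $S\triqui\elli$ be a symmetric
ideal, such as $c_0$ or $\ell^p$. Consider the $\N\times\N$ matrices over $\fA$
that have a bounded number of nonzero entries in each row and column. Those
whose entries form a family of class $S$ make up an algebra $I_{S(\fA)}$, which
is an ideal of $\Gami(\fA)=I_{\elli(\fA)}$. Abadie and Corti\~nas \cite{ac}
introduced these algebras as small substitutes for the stabilizations of $\fA$
by compact operators and by Schatten ideals. We write
\[
\ell^{p-}=\bigcup_{q<p}\ell^q,\qquad \ell^{p+}=\bigcap_{q>p}\ell^q .
\]
The purpose of this article is to give a simple proof of their homotopy
invariance theorem \cite[Theorem 7.4.1]{ac}. We have added to it the case
$S=\ell^{\infty-}$, which requires no extra work.

\begin{thm}\label{thm:main}
Let $F$ be a split-exact, $M_2$-stable functor from $\C$-algebras to abelian
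groups. Then the functor $\fA\mapsto F(I_{S(\fA)})$ on bornological algebras is
\begin{itemize}
\item[i)] invariant under continuous homotopies, if $S=c_0$;
\item[ii)] invariant under $\lambda$-H\"older homotopies $(0<\lambda\le1)$, if
$S=\ell^p$ with $1/\lambda<p<\infty$, or if $S=\ell^{\infty-}$.
\end{itemize}
\end{thm}

Results of this kind go back to Higson \cite[Theorem 3.2.2]{hig}, who treated
$C^*$-algebras. Versions for locally convex algebras were obtained by Cuntz and
Thom \cite{ct} and by Corti\~nas and Thom \cite{cot}. The most elementary
earlier argument we know, and the closest to ours, is that of Cuntz, Meyer and
Rosenberg \cite[Lemma 3.26]{cmr}. They evaluate a homotopy at dyadic points,
assemble the values into two quasi-homomorphisms, and use two isometries to
obtain an identity between the induced maps. The proof in \cite{ac} takes that
identity as its starting point. It describes $I_{S(\fA)}$ as a crossed product,
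realizes the isometries in a Cohn ring, applies the identity to the functor
$F(I_{S(-)})$, passes to a double crossed product, and finally removes the
second stabilization.

Our proof rests on the following observation. The oriented dyadic subintervals
of $[0,1]$ can be grouped into pairs of opposite edges. After the single edge
from $0$ to $1$ is removed, they can also be grouped into oriented triangles.
The two groupings define permutations $\sigma$ and $\rho$. Each of these fixes
a splitting of one and the same extension of algebras, so each acts trivially
after applying $F$. Comparing them leaves only the contribution of the removed
edge, which is $F(\ev_1)-F(\ev_0)$. This replaces the identity of \cite{cmr},
along with the calculus of quasi-homomorphisms and isometries behind it. We
also work with matrices over $I_{S(\fA)}$ from the start, so the further
constructions of \cite{ac} do not arise. The proof cites no other result.

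The idea of placing dyadic values along a diagonal, and the estimate that
produces the condition $p>1/\lambda$, come from \cite{cmr}. Grouping an
infinite sum in two ways is a form of the Eilenberg swindle. The pair
$(\sigma,\rho)$ is modelled on the classical action of $\Z/2*\Z/3$ on the
oriented edges of the Farey tessellation.

For completeness we also deduce the $K$-theoretic results of \cite{ac}. Here
$KH$ is Weibel's homotopy $K$-theory, and cyclic homology is taken over $\Q$.

\begin{thm}\label{thm:K}
Let $\fA$ be a bornological algebra. Let $S$ be $c_0$, $\ell^p$, $\ell^{p+}$
$(0<p<\infty)$ or $\ell^{p-}$ $(0<p\le\infty)$, and put $I=I_{S(\fA)}$.
\begin{itemize}
\item[i)] If $S=c_0$, then $KH_*(I)$ is invariant under continuous homotopies
in $\fA$. Otherwise $KH_*(I)\cong KH_*(I_{\ell^1(\fA)})$ naturally, and these
groups are invariant under H\"older homotopies of every exponent.
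\item[ii)] There are long exact sequences $(n\in\Z)$
\begin{gather*}
KH_{n+1}(I)\to HC_{n-1}(I)\to K_n(I)\to KH_n(I),\\
KH_{n+1}(I)\to HC_{n-1}(\Gami(\fA):I)\to K_n(\Gami(\fA):I)\to KH_n(I).
\end{gather*}
\item[iii)] $KH_n(I)$ agrees with $K_n(I)$ for $n\le0$, and with the
Karoubi--Villamayor group $KV_n(I)$ for $n\ge1$.
\item[iv)] If $\fA$ is a local Banach algebra and $n\ge0$, there is a natural
split monomorphism $\Ktop_n(\fA)\to KH_n(I)$.
\end{itemize}
\end{thm}

For $S=c_0$, part iv) is proved in \cite{ac} for local $C^*$-algebras. The
argument given here does not need that restriction.

Section \ref{sec:prelis} fixes our conventions. Section \ref{sec:alg} contains
the elementary properties of $I_{S(\fA)}$; as a by-product we recover the
correspondence of \cite{ac} between the ideals of $\Gami(\C)$ and those of
$\cB(\ell^2)$. Theorem \ref{thm:main} is proved in Section \ref{sec:hit}, and
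Theorem \ref{thm:K} in Section \ref{sec:K}.

\section{Preliminaries}\label{sec:prelis}
\numberwithin{equation}{subsection}

\subsection{Sequences and paths}

Bornological vector spaces are complex, complete and convex, as in
\cite[Chapter 2]{cmr}. Such a space $\V$ is the filtering union of the Banach
spaces $\V_D$ spanned by its complete bounded disks, and its bounded sets are
the bounded subsets of the $\V_D$. In a bornological algebra the multiplication
is bounded, and so are all the homomorphisms we consider between such algebras.

If $f$ is a partially defined injection of $\N$ and $\alpha$ is a sequence, let
$f_*\alpha$ have the term $\alpha_n$ in position $f(n)$, and zeros outside the
range of $f$. An ideal $S\triqui\elli$ is \emph{symmetric} if it is preserved
by every $f_*$. It then makes sense to speak of families of class $S$ indexed
by any countably infinite set $X$. We write $S(X,\V)$ for the space of families
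$(v_x)_{x\in X}$ that lie in some $\V_D$ and for which $(\|v_x\|_D)_x$ is of
class $S$.

For $0<\lambda\le1$, the spaces of continuous and of $\lambda$-H\"older paths
in $\V$ are the filtering unions of Banach spaces
\[
C([0,1],\V)=\bigcup_DC([0,1],\V_D),\qquad
H^\lambda([0,1],\V)=\bigcup_DH^\lambda([0,1],\V_D).
\]
The norms are the supremum norm in the first case, and the supremum norm plus
the H\"older constant in the second. Let $\fB[0,1]$ be either of these spaces
for a bornological algebra $\fB$. A continuous, respectively
$\lambda$-H\"older, \emph{homotopy} is a bounded homomorphism
$h:\fA\to\fB[0,1]$; it joins $\ev_0h$ to $\ev_1h$. A homotopy for the finer,
equicontinuous bornology on $C([0,1],\fB)$ is also a homotopy in this sense, so
Theorem \ref{thm:main} covers both conventions.

\subsection{Split-exact and \texorpdfstring{$M_2$}{M2}-stable functors}

Algebras need not be unital. A functor $F$ from $\C$-algebras to abelian groups
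is \emph{$M_2$-stable} if it inverts the upper left corner inclusion
$A\to M_2A$ for every $A$. It is \emph{split-exact} if, whenever an extension
$0\to I\overset{j}{\to}E\to A\to0$ is split by a homomorphism $\phi:A\to E$,
the map
\begin{equation}\label{eq:split}
(F(j),F(\phi)):F(I)\oplus F(A)\longrightarrow F(E)
\end{equation}
is an isomorphism. Taking $E=A\times A$, we see that $F$ sends the diagonal
$A\to A\times A$ to the sum of the maps induced by the two inclusions. Now let
$\alpha,\beta:A\to E$ be homomorphisms into any algebra, with
$\alpha(A)\beta(A)=\beta(A)\alpha(A)=0$. Composing the diagonal with
$(a,b)\mapsto\alpha(a)+\beta(b)$ gives
\begin{equation}\label{eq:add}
F(\alpha+\beta)=F(\alpha)+F(\beta).
\end{equation}

\section{The algebras \texorpdfstring{$\Gami(\fA)$ and $I_{S(\fA)}$}{Gamma(A) and I S(A)}}\label{sec:alg}
\numberwithin{equation}{section}

Let $X$ be a countably infinite set and $\fA$ a bornological algebra. For an
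$X\times X$ matrix $a$, let $N(a)$ be the supremum of the number of nonzero
entries in a row or column. Put
\[
I_{S(X,\fA)}=\{a\in S(X\times X,\fA):N(a)<\infty\},\qquad
\Gami(X,\fA)=I_{\elli(X,\fA)}.
\]
We omit $X$ when it is $\N$, and $\fA$ when it is $\C$. For a partial injection
$f$ of $X$, let $U_f$ be the matrix with ones in the positions $(f(x),x)$ and
zeros elsewhere. In \cite{ac} the algebra $I_{S(\fA)}$ is given both by the
formula above and as the span of the matrices $\diag(\alpha)U_f$. A greedy
colouring shows that the two descriptions agree.

\begin{lem}\label{lem:colour}
A matrix $a$ with $N(a)<\infty$ is a finite sum $\sum_kP_kaQ_k$, where $P_k$
and $Q_k$ are diagonal matrices of zeros and ones and $N(P_kaQ_k)\le1$.
\end{lem}

\begin{proof}
Let $Z$ be the set of positions of the nonzero entries. Call distinct
$(i,j),(i',j')\in Z$ adjacent if $(i,j')\in Z$ or $(i',j)\in Z$. A position has
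at most $2N(a)^2$ neighbours. So we can colour the positions one at a time,
with $2N(a)^2+1$ colours, giving different colours to adjacent ones. Let $P_k$
and $Q_k$ select the rows and the columns that meet the $k$-th colour class
$Z_k$. Since no two positions in $Z_k$ are adjacent, $P_kaQ_k$ is the
restriction of $a$ to $Z_k$, and $Z_k$ meets each row and column at most once.
\end{proof}

\begin{prop}\label{prop:ideal}
The space $I_{S(X,\fA)}$ is spanned by the matrices $\diag(\alpha)U_f$ with
$\alpha\in S(X,\fA)$. For symmetric ideals $S$ and $T$ we have
$I_{S(X,\fA)}I_{T(X,\fA)}\subset I_{ST(X,\fA)}$. In particular, $\Gami(X,\fA)$
is an algebra and $I_{S(X,\fA)}$ is an ideal in it.
\end{prop}

\begin{proof}
Each summand in Lemma \ref{lem:colour} has the form $\diag(\alpha)U_f$, where
$\alpha$ is supported on the range of $f$ and its nonzero terms are a subfamily
of the entries of $a$. This gives the first assertion. The others follow from
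$\diag(\alpha)U_f\diag(\beta)U_g=\diag(\alpha\cdot f_*\beta)U_{fg}$.
\end{proof}

The next corollary, which is \cite[Theorem 1.1]{ac}, is not used later.
Calkin's theorem \cite{calk,garling} says that
$J\mapsto S(J)=\{\alpha:\diag(\alpha)\in J\}$ is a bijection from the two-sided
ideals of $\cB(\ell^2)$ to the symmetric ideals of $\elli$. Let $S\mapsto J_S$
be its inverse.

\begin{coro}
The map $S\mapsto I_S$ is a bijection from the symmetric ideals of $\elli$ to
the two-sided ideals of $\Gami$, and $J_S\cap\Gami=I_S$.
\end{coro}

\begin{proof}
Let $L\triqui\Gami$, and define $S(L)$ by the same formula. It is symmetric
because $U_f\diag(\alpha)U_f^*=\diag(f_*\alpha)$, and $I_{S(L)}\subset L$ by
Proposition \ref{prop:ideal}. If $a\in L$, then each summand
$P_kaQ_k=\diag(\alpha)U_f$ is in $L$, hence so is
$\diag(\alpha)=P_kaQ_kU_f^*$. Thus $L=I_{S(L)}$. Finally
$S(I_S)=S=S(J_S\cap\Gami)$.
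\end{proof}

A permutation $g$ of $X$ defines an automorphism $\theta_g$ of $\Gami(X,\fA)$
by $\theta_g(a)_{x,y}=a_{gx,gy}$. It preserves each ideal $I_{S(X,\fA)}$. Part
ii) below is the usual argument for inner automorphisms; compare
\cite[Proposition 2.2.6]{friendly}.

\begin{lem}\label{lem:stable}
Let $F$ be $M_2$-stable.
\begin{itemize}
\item[i)] If $X'\subset X$ is infinite and has infinite complement, then $F$
inverts the inclusion $I_{S(X',\fA)}\to I_{S(X,\fA)}$.
\item[ii)] For every permutation $g$ of $X$, the automorphism $\theta_g$
induces the identity of $F(I_{S(X,\fA)})$.
\end{itemize}
\end{lem}

\begin{proof}
A bijection of $X'$ with its complement identifies the map in i) with the
corner inclusion into $M_2I_{S(X',\fA)}$. For ii), let
$j_1,j_2:I_{S(X,\fA)}\to I_{S(X\sqcup X,\fA)}$ be the two inclusions, which $F$
inverts by i). The automorphism $\Theta=\theta_{g\sqcup\id}$ satisfies
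$\Theta j_2=j_2$ and $\Theta j_1=j_1\theta_g$. The first identity gives
$F(\Theta)=\id$, and then the second gives $F(\theta_g)=\id$.
\end{proof}

\section{Homotopy invariance}\label{sec:hit}
\numberwithin{equation}{subsection}

\subsection{Two permutations}

The \emph{dyadic intervals} are the intervals
$[k2^{-n},(k+1)2^{-n}]$ with $n\ge0$ and $0\le k<2^n$. An \emph{edge} is an
ordered pair $e=(u,v)$ consisting of the two endpoints of a dyadic interval, in
either order. Its length is $|e|=|u-v|$ and its source is $s(e)=u$. Let $Y$ be
the set of edges and put $o=(0,1)\in Y$. There are $2^{n+1}$ edges of length
$2^{-n}$. A \emph{tag} is a function $x:Y\to[0,1]$ such that each $x(e)$ lies
in the closed interval between the endpoints of $e$. For example, $s$ is a tag.

\begin{lem}\label{lem:perm}
There are permutations $\sigma$ and $\rho$ of $Y$, each of which leaves some
tag invariant, such that
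\[
s\sigma(e)=s\rho(e)\quad(e\ne o),\qquad s\sigma(o)=1,\qquad s\rho(o)=0.
\]
\end{lem}

\begin{proof}
Put $\sigma(u,v)=(v,u)$. It leaves invariant the tag $(u,v)\mapsto(u+v)/2$.

A dyadic interval $[u,v]$ with midpoint $m$ determines a triangle with edges
$(u,m)$, $(m,v)$ and $(v,u)$. These triangles partition $Y\setminus\{o\}$.
Indeed, a decreasing edge belongs only to the triangle of its own interval, and
an increasing edge other than $o$ belongs only to the triangle of the interval
of which it is a half. Let $\rho$ fix $o$ and rotate each triangle:
\[
(u,m)\mapsto(m,v)\mapsto(v,u)\mapsto(u,m).
\]
It leaves invariant the tag that takes the value $m$ on these three edges and
the value $0$ on $o$.

For $e\ne o$, both $\sigma(e)$ and $\rho(e)$ begin where $e$ ends. Finally,
$\sigma(o)=(1,0)$ and $\rho(o)=(0,1)$.
\end{proof}

\subsection{A split extension}

Fix a bornological algebra $\fB$ and an ideal $S$ as in Theorem
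\ref{thm:main}. Let $\fB[0,1]$ be $C([0,1],\fB)$ in case i) and
$H^\lambda([0,1],\fB)$ in case ii). Put
\[
A=I_{S(\fB[0,1])},\qquad B=I_{S(\fB)},\qquad I=I_{S(Y\times\N,\fB)}.
\]
Evaluating entries at $u\in[0,1]$ gives a homomorphism $\ev_u:A\to B$,
$a\mapsto a(u)$. For any function $x:Y\to[0,1]$, form the block diagonal
homomorphism
\[
\phi_x:A\to\Gami(Y\times\N,\fB),\qquad
\phi_x(a)=\bigoplus_{e\in Y}a(x(e)).
\]
It is well defined because $N(\phi_x(a))\le N(a)$ and the values of all the
entries of $a$ form a bounded subset of $\fB$.

\begin{lem}\label{lem:ext}
Let $a\in A$.
\begin{itemize}
\item[i)] If $x$ is a tag, then $\phi_x(a)-\phi_s(a)\in I$.
\item[ii)] If $\phi_s(a)\in I$, then $a=0$.
\end{itemize}
\end{lem}

\begin{proof}
The entries in the diagonal blocks of $\phi_x(a)-\phi_s(a)$ are
\[
d_{e,i,j}=a_{ij}(x(e))-a_{ij}(s(e)),\qquad\text{where } |x(e)-s(e)|\le|e|.
\]
We must show that they form a family of class $S$.

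If $S=c_0$, the $a_{ij}$ tend to zero in some $C([0,1],\fB_D)$. Given
$\epsilon>0$, only finitely many pairs $(i,j)$ can therefore have
$\|d_{e,i,j}\|_D\ge\epsilon$ for some $e$. For each such pair, uniform
continuity of $a_{ij}$ leaves only finitely many such $e$.

In the other cases there are a disk $D$ and a number $p>1/\lambda$, with
$\ell^p\subset S$, such that the norms $c_{ij}$ of the $a_{ij}$ in
$H^\lambda([0,1],\fB_D)$ are $p$-summable. Then
\[
\sum_{e,i,j}\|d_{e,i,j}\|_D^p\le\sum_{i,j}c_{ij}^p\sum_e|e|^{\lambda p}
=\sum_{i,j}c_{ij}^p\sum_{n\ge0}2^{n+1-n\lambda p}<\infty.
\]
This proves i).

If some $a_{ij}$ is nonzero, it is nonzero at a dyadic rational, and that point
is the source of infinitely many edges. So one nonzero entry occurs infinitely
often in $\phi_s(a)$. As $S\subset c_0$, this proves ii).
\end{proof}

Let $E=\phi_s(A)+I$, a subalgebra of $\Gami(Y\times\N,\fB)$. By part ii) of the
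lemma, $E/I\cong A$, so we have an extension
\begin{equation}\label{eq:ext}
0\to I\overset{j}{\longrightarrow}E\longrightarrow A\to0.
\end{equation}
By part i), \emph{$\phi_x$ splits this extension for every tag $x$.}

\subsection{Proof of the homotopy invariance theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By functoriality it suffices to show that $\ev_0,\ev_1:A\to B$ induce the same
map under $F$.

Let $g$ be $\sigma$ or $\rho$, and let $x$ be a tag with $xg=x$. The
automorphism $\theta=\theta_{g\times\id}$ of $\Gami(Y\times\N,\fB)$ satisfies
$\theta\phi_y=\phi_{yg}$ for every function $y:Y\to[0,1]$. It preserves $I$ and
fixes $\phi_x(A)$ pointwise, so it restricts to an automorphism of
$E=\phi_x(A)+I$. By \eqref{eq:split}, $F(E)$ is the sum of the images of $F(j)$
and $F(\phi_x)$. Now $F(\theta)$ is the identity on the first image by Lemma
\ref{lem:stable} ii), and on the second because $\theta\phi_x=\phi_x$. Hence it
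is the identity of $F(E)$. Since $\theta\phi_s=\phi_{sg}$, we obtain
\begin{equation}\label{eq:key}
F(\phi_{s\sigma})=F(\phi_s)=F(\phi_{s\rho}):F(A)\to F(E).
\end{equation}

Let $\iota:B\to I$ be the inclusion of the block indexed by $o$. By Lemma
\ref{lem:perm}, $\phi_{s\sigma}$ and $\phi_{s\rho}$ differ only in that block.
Precisely,
\[
\phi_{s\sigma}=j\iota\,\ev_1+\psi,\qquad \phi_{s\rho}=j\iota\,\ev_0+\psi,
\]
where the homomorphism $\psi:A\to E$ consists of all the other blocks. From
\eqref{eq:key} and \eqref{eq:add} we get
$F(j\iota\,\ev_1)=F(j\iota\,\ev_0)$. But $F(j)$ is injective by
\eqref{eq:split}, and $F(\iota)$ is bijective by Lemma \ref{lem:stable} i).
Therefore $F(\ev_1)=F(\ev_0)$.
\end{proof}

\section{\texorpdfstring{$K$}{K}-theory}\label{sec:K}

We now deduce Theorem \ref{thm:K}. Parts i) and ii) follow the outline of
\cite[\S8]{ac}. Throughout, $S$ is one of the ideals listed in that theorem.
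These ideals are totally ordered by inclusion.

\subsection{Homotopy algebraic \texorpdfstring{$K$}{K}-theory}

The theory $KH$ satisfies excision, is $M_2$-stable, vanishes on nilpotent
rings, is invariant under polynomial extensions, and commutes with filtering
colimits \cite{kh}. In particular, Theorem \ref{thm:main} applies to each
$KH_n$.

\begin{lem}\label{lem:nil}
If $S\subset T$ are listed ideals other than $c_0$ and $\ell^{\infty-}$, then
$I_{T(\fA)}/I_{S(\fA)}$ is nilpotent.
\end{lem}

\begin{proof}
Choose $0<r<q<\infty$ with $\ell^r\subset S\subset T\subset\ell^q$. By
Proposition \ref{prop:ideal} and H\"older's inequality,
$I_{T(\fA)}^k\subset I_{\ell^{q/k}(\fA)}\subset I_{S(\fA)}$ for $k\ge q/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K} i)]
By Lemma \ref{lem:nil} and the equality
$I_{\ell^{\infty-}(\fA)}=\bigcup_qI_{\ell^q(\fA)}$, all the inclusions among the
$I_{S(\fA)}$ with $S\ne c_0$ induce isomorphisms in $KH_*$. Now apply Theorem
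\ref{thm:main} to $c_0$ and to $\ell^{\infty-}$.
\end{proof}

\subsection{\texorpdfstring{$K$}{K}-theory and cyclic homology}

Infinitesimal $K$-theory $\Kinf$ of $\Q$-algebras is the homotopy fibre of the
Chern character from $K$-theory to negative cyclic homology. It vanishes on
nilpotent algebras \cite{goo}, and it satisfies excision and is $M_2$-stable
\cite{kabi}. Let $\Knil$ be the homotopy fibre of $K\to KH$. Let $W(R)$ be the
homotopy fibre of $\Kinf(R)\to\Kinf(R[\Delta^\bullet])$, where
$R[\Delta^\bullet]$ is the simplicial algebra of polynomials on the standard
simplices. By \cite[\S2.2]{cot} (see also \cite{friendly}) there is a natural
homotopy fibration
\begin{equation}\label{eq:fib}
W(R)\to\Knil(R)\to\Sigma HC(R).
\end{equation}

Give $\fA[t]$ the bornology in which a set is bounded if the degrees and the
coefficients of its members are bounded. Then
\begin{equation}\label{eq:poly}
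I_{S(\fA[t])}=I_{S(\fA)}[t].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:K} ii) and iii)]
As in \cite[Proposition 3.4]{ros}, consider the homotopy
$f(t)\mapsto(u\mapsto f(ut))$. It is a $1$-H\"older homotopy from the
endomorphism $f\mapsto f(0)$ of $\fA[t]$ to the identity. By \eqref{eq:poly}
and Theorem \ref{thm:main}, the map $\Kinf_*(I)\to\Kinf_*(I[t])$ is bijective
when $S$ is $c_0$, $\ell^2$ or $\ell^{\infty-}$. The remaining cases reduce to
$S=\ell^2$ by Lemma \ref{lem:nil}, applied to $\fA$ and to $\fA[t]$. Iterating,
we find that $\Kinf_*(I)\to\Kinf_*(I[t_1,\dots,t_m])$ is bijective for all $m$.
Hence $W(I)$ is contractible.

The functor $W$ inherits excision from $\Kinf$, so the relative spectrum
$W(\Gami(\fA):I)$ is contractible too. By \eqref{eq:fib},
\[
\Knil_n(I)\cong HC_{n-1}(I),\qquad
\Knil_n(\Gami(\fA):I)\cong HC_{n-1}(\Gami(\fA):I).
\]
Substituting these in the absolute and relative exact sequences of
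$\Knil\to K\to KH$, and using excision for $KH$, gives ii).

Cyclic homology vanishes in negative degrees, so ii) gives $K_n(I)=KH_n(I)$ for
$n\le0$. Applied to $\fA[t_1,\dots,t_m]$, this shows that
$K_0(I)=K_0(I[t_1,\dots,t_m])$ for all $m$. For a ring with this property,
$KV_n=KH_n$ for $n\ge1$ \cite[Proposition 1.5]{kh}.
\end{proof}

\subsection{Topological \texorpdfstring{$K$}{K}-theory}

We use the density theorem \cite[Chapter III, Appendix C]{connes}: if a dense
subalgebra of a Banach algebra is closed under holomorphic functional calculus,
and the same holds for all the matrix algebras over it, then the inclusion
induces an isomorphism in $K_0$.

\begin{proof}[Proof of Theorem \ref{thm:K} iv)]
A local Banach algebra is, as a bornological algebra, a filtering union of
Banach algebras. Both $\Ktop_n(\fA)$ and $KH_n(I_{S(\fA)})$ commute with such
unions. So it suffices to construct the map and a retraction, naturally, for a
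Banach algebra $\fA$.

Put $\Omega^0=\fA$. For $n\ge1$, let $\Omega^n$ be the algebra of smooth maps
$[0,1]^n\to\fA$ that vanish on the boundary, and let $P^n$ be the algebra of
those that vanish on every face except possibly $t_n=1$. Their bounded sets are
those on which each derivative is uniformly bounded. Restriction to the face
$t_n=1$ gives an extension
\[
0\to\Omega^n\to P^n\to\Omega^{n-1}\to0.
\]
It has the bounded linear section $f\mapsto t_nf$, so it remains exact after
applying $I_{S(-)}$. By the mean value theorem,
$f\mapsto(u\mapsto f(t_1,\dots,t_{n-1},ut_n))$ is a $1$-H\"older homotopy from
zero to the identity of $P^n$. Thus $KH_*(I_{S(P^n)})=0$ by part i). Excision
and part iii) now give a natural isomorphism
\begin{equation}\label{eq:loop}
KH_n(I_{S(\fA)})\cong KH_0(I_{S(\Omega^n)})=K_0(I_{S(\Omega^n)}).
\end{equation}

Let $\fC=C_0((0,1)^n,\fA)$, so that $\Ktop_n(\fA)=K_0(\fC)$. Let $\cK(\fC)$ be
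the completion of $M_\infty\fC$ for the submultiplicative norm
$\|a\|=\sup_j\sum_i\|a_{ij}\|$. Since $\|a\|\le N(a)\sup_{i,j}\|a_{ij}\|$, the
finite truncations of any $a\in I_{c_0(\fC)}$ converge to $a$ in this norm.
Hence $I_{c_0(\fC)}\subset\cK(\fC)$, and we have natural homomorphisms
\[
\Omega^n\longrightarrow I_{S(\Omega^n)}\longrightarrow\cK(\fC),
\]
the first of which is the corner inclusion. Their composite also factors as
$\Omega^n\subset\fC\to M_\infty\fC\subset\cK(\fC)$. It therefore induces an
isomorphism in $K_0$, by the density theorem and matrix stability. So
\[
\Ktop_n(\fA)\cong K_0(\Omega^n)\longrightarrow K_0(I_{S(\Omega^n)})
\]
has a natural retraction, and \eqref{eq:loop} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ac} B. Abadie and G. Corti\~nas, \emph{Homotopy invariance through
small stabilizations}, arXiv:1212.5901 (2012).

\bibitem{calk} J. W. Calkin, \emph{Two-sided ideals and congruences in the ring
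of bounded operators in Hilbert space}, Ann. of Math. (2) \textbf{42} (1941),
839--873.

\bibitem{connes} A. Connes, \emph{Noncommutative geometry}, Academic Press, San
Diego, 1994.

\bibitem{kabi} G. Corti\~nas, \emph{The obstruction to excision in $K$-theory
and in cyclic homology}, Invent. Math. \textbf{164} (2006), 143--173.

\bibitem{friendly} G. Corti\~nas, \emph{Algebraic v. topological $K$-theory: a
friendly match}, Topics in algebraic and topological $K$-theory, Lecture Notes
in Math., vol. 2008, Springer, Berlin, 2011, pp. 103--165.

\bibitem{cot} G. Corti\~nas and A. Thom, \emph{Comparison between algebraic and
topological $K$-theory of locally convex algebras}, Adv. Math. \textbf{218}
(2008), 266--307.

\bibitem{cmr} J. Cuntz, R. Meyer and J. M. Rosenberg, \emph{Topological and
bivariant $K$-theory}, Oberwolfach Seminars, vol. 36, Birkh\"auser, Basel,
2007.

\bibitem{ct} J. Cuntz and A. Thom, \emph{Algebraic $K$-theory and locally
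convex algebras}, Math. Ann. \textbf{334} (2006), 339--371.

\bibitem{garling} D. J. H. Garling, \emph{On ideals of operators in Hilbert
space}, Proc. London Math. Soc. (3) \textbf{17} (1967), 115--138.

\bibitem{goo} T. G. Goodwillie, \emph{Relative algebraic $K$-theory and cyclic
homology}, Ann. of Math. (2) \textbf{124} (1986), 347--402.

\bibitem{hig} N. Higson, \emph{Algebraic $K$-theory of stable $C^*$-algebras},
Adv. in Math. \textbf{67} (1988), 1--140.

\bibitem{ros} J. Rosenberg, \emph{Comparison between algebraic and topological
$K$-theory for Banach algebras and $C^*$-algebras}, Handbook of $K$-theory,
Springer, Berlin, 2005, pp. 843--874.

\bibitem{kh} C. A. Weibel, \emph{Homotopy algebraic $K$-theory}, Algebraic
$K$-theory and algebraic number theory (Honolulu, 1987), Contemp. Math.,
vol. 83, Amer. Math. Soc., Providence, 1989, pp. 461--488.

\end{thebibliography}
\end{document}
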